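\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\prsum}{\mathop{{\sum}'}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\begin{flushleft}
MSC 11L05, 11L20, 11N35
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Short Kloosterman sums with arbitrary coefficients\\ for almost all moduli}
\end{center}

\textbf{Abstract.} Let $f$ be any bounded arithmetical function and let $x=Q^{\theta}$, where $0<\theta<1$ and $1/\theta$ is not an integer. We prove that, for some $\delta=\delta(\theta)>0$,
\[
\max_{(a,q)=1}\Bigl|\prsum_{n\le x}f(n)e_{q}(an^{*})\Bigr|\,\ll\,x^{1-\delta}
\]
for all but $O(Q^{1-\delta})$ moduli $q\le Q$. This covers the unweighted sum, the M\"obius function and sums over primes, for which the earlier power savings on average required $\theta>1/2$. Weaker estimates are given for all lengths $x\ge\exp\bigl((\log Q)^{1/2+\vep}\bigr)$. We deduce that, for almost all primes $q$, every residue is a sum of $2[1/\vep]+2$ inverses of distinct primes up to $q^{\vep}$.

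\vspace{0.5cm}

\textbf{\S 1. Introduction}

\vspace{0.3cm}

This paper concerns the incomplete Kloosterman sums
\[
S_{q}(a,x;f)=\prsum_{n\le x}f(n)e_{q}(an^{*}),\qquad
T_{q}(a,x;f)=\prsum_{p\le x}f(p)e_{q}(ap^{*})
\]
of length far below $\sqrt q$. We write $e_{q}(t)=e^{2\pi it/q}$, and $n^{*}$ is the inverse of $n$ modulo $q$. The letter $p$ denotes a prime. A dash restricts a sum to values coprime to $q$, and $\max_{a}$ is taken over $(a,q)=1$.

For multiplicative $f$ with $|f|\le1$, Korolev \cite{Kor}, sharpening a result of Gong and Jia \cite{GJ}, proved that
\[
S_{q}(a,x;f)\,\ll_{\vep}\,x\,\frac{\log\log q}{\log q}\qquad(q^{1/2+\vep}\le x\le q).
\]
For prime $q$ and $f=\mu$ or $\tau_{k}$ he obtained a power saving in the same range. A power saving for $T_{q}(a,x;1)$ in this range is due to Bourgain \cite{Bou}; see also Baker \cite{Bak}. The exponent $1/2$ comes from Weil's bound. Below it, the method of Karatsuba \cite{Kar} saves a logarithmic factor for $x\ge\exp\bigl((\log q)^{2/3+\vep}\bigr)$; see \cite{BG}, \cite{Kor}. That method discards the integers which have no convenient factorization, so it says nothing about sums over primes.

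Averages over the modulus were studied by Fouvry and Shparlinski \cite{FS}, Baker \cite{Bak} and Irving \cite{Irv}. The widest range is that of Baker's estimate
\begin{equation}\label{baker}
\sum_{Q<q\le 2Q}\max_{a}\Bigl|\prsum_{x<p\le 2x}e_{q}(ap^{*})\Bigr|\,\ll\,\bigl(Q^{11/10}x^{4/5}+Qx^{11/12}\bigr)Q^{\vep}
\end{equation}
for $Q^{1/2}\le x\le 2Q$. It too becomes trivial at $x=\sqrt Q$.

We show that on average over $q$ there is no barrier at $\sqrt Q$, and that the coefficients need no structure at all. Throughout, $f$ is an \emph{arbitrary} complex function, independent of $q$, with $|f|\le 1$, and
\[
Q\ge16,\qquad 2\le x\le Q,\qquad L=\log Q,\qquad \lambda=\frac{\log Q}{\log x}.
\]
The distance from $\lambda$ to the nearest integer is denoted by $\|\lambda\|$. Our results are as follows.

\vspace{0.3cm}

\textsc{Theorem 1.} \emph{For any fixed integer $k\ge1$ and any fixed $\vep>0$,}
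\begin{equation}\label{moment}
\sum_{q\le Q}\;\prsum_{a\bmod q}|S_{q}(a,x;f)|^{2k}\,\ll_{k,\vep}\,Q^{\vep}x^{k}\bigl(Q^{2}+x^{2k-1}\bigr).
\end{equation}
\emph{If $k-1\le\lambda\le k$, then}
\begin{equation}\label{first}
\sum_{q\le Q}\max_{a}|S_{q}(a,x;f)|\,\ll_{k,\vep}\,Q^{1+\vep}x^{1-\|\lambda\|/(2k)}.
\end{equation}
\emph{In particular, let $x=Q^{\theta}$, where $0<\theta<1$ and $1/\theta\notin\mathbb Z$. There is $\delta=\delta(\theta)>0$ such that $\max_{a}|S_{q}(a,x;f)|\le x^{1-\delta}$ for all but $O_{\theta}(Q^{1-\delta})$ moduli $q\le Q$.}

\vspace{0.3cm}

For example, at $x=Q^{2/3}$ the bound (\ref{first}) is $Q^{1+\vep}x^{7/8}$, while (\ref{baker}) gives $Q^{1+\vep}x^{19/20}$. At $x=Q^{2/(2k-1)}$ it is $Q^{1+\vep}x^{1-1/(4k)}$ for every $k\ge 2$. Sums over primes may be taken much shorter still.

\vspace{0.3cm}

\textsc{Theorem 2.} \emph{With an absolute implied constant,}
\[
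\sum_{q\le Q}\max_{a}|T_{q}(a,x;f)|\,\ll\,Qx\,L^{5/2}\exp\biggl(-\|\lambda\|\,\frac{(\log x)^{2}}{4\log Q}\biggr).
\]

The next two theorems require no condition on $\|\lambda\|$. Both are non-trivial for $x\ge\exp\bigl((\log Q)^{1/2+\vep}\bigr)$.

\vspace{0.3cm}

\textsc{Theorem 3.} \emph{With an absolute implied constant,}
\[
\sum_{q\le Q}\max_{a}|S_{q}(a,x;f)|\,\ll\,Qx\,\frac{\log Q\,\log\log Q}{(\log x)^{2}}.
\]

\textsc{Theorem 4.} \emph{With an absolute implied constant,}
\[
\sum_{q\le Q}\max_{a}\Bigl|\prsum_{p\le x}\frac{f(p)\log p}{p}\,e_{q}(ap^{*})\Bigr|\,\ll\,Q\sqrt{\log Q\,\log\log Q}.
\]

Erd\H{o}s and Graham asked whether every residue modulo a prime $q$ is a sum of boundedly many inverses of distinct integers up to $q^{\vep}$. Shparlinski \cite{Shp} showed that it is, and Glibichuk \cite{Gli} that $O(\vep^{-2})$ summands are enough. For almost all $q$ we obtain the optimal order, with prime summands.

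\vspace{0.3cm}

\textsc{Theorem 5.} \emph{Let $k\ge2$ be fixed, let $k-1\le\lambda\le k$, and suppose that $\rho=x^{-\|\lambda\|/2}L^{k/2+2}\le1$. For all but $O_{k}(\rho Q)$ primes $q\in(Q,2Q]$ the following assertions hold.}

(i) \emph{For every $b$, the congruence $p_{1}^{*}+\dots+p_{2k}^{*}\equiv b\pmod q$ has $\bigl(1+O_{k}(\rho)\bigr)\pi(x)^{2k}/q$ solutions in distinct primes $p_{i}\le x$.}

(ii) \emph{All but at most $\rho q$ residues are of the form $p_{1}^{*}+\dots+p_{k}^{*}$ with primes $p_{i}\le x$.}

(iii) \emph{For every $a\not\equiv0\pmod q$, the fractional parts $\{ap^{*}/q\}$, $p\le x$, have discrepancy $O(\rho^{1/(2k)}L)$.}

\vspace{0.3cm}

These results are limited in three ways. They hold on average over $q$, and not for a given modulus. They are not uniform in an additional linear phase $e_{q}(bn)$, which is allowed in \cite{Kor}. Finally, Theorems 1 and 2 give nothing when $\lambda$ is an integer, so at the lengths $x=Q^{1/k}$ we have only Theorems 3 and 4.

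The proof starts, as Karatsuba's does, by raising the sum to the $k$-th power. This produces the fractions
\[
\frac1{n_{1}}+\dots+\frac1{n_{k}}=\frac uv,\qquad u\le kx^{k-1},\quad v\le x^{k}.
\]
There are about $x^{k}$ of them among about $x^{2k-1}$ fractions of this size, which exceeds the square root of the total by a factor $\sqrt x$. A large sieve inequality for fractions turns this excess into cancellation whenever $x^{k-1}<Q<x^{k}$.

Such an inequality, with constant $(Q^{2}+X)^{1+\vep}$ for fractions with $uv\le X$, is due to Young \cite[Theorem 1.2]{You}. Theorems 2--4 cannot afford the $\vep$, so we prove the version we need (Lemma 6) from scratch. Like Young's proof and the asymptotic large sieve \cite{CIS}, ours switches to the complementary divisor. We do this through a variant of the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI}, chosen so that its main terms are positive semidefinite.

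\vspace{0.5cm}

\textbf{\S 2. Auxiliary assertions}

\vspace{0.3cm}

Let $c_{d}(D)$ be the Ramanujan sum. It is multiplicative in $d$, and $|c_{d}(D)|\le|D|$ for $D\ne0$. Put
\[
B(y)=\sum_{m\ge1}\frac{y}{m^{2}+y^{2}}=\frac{\pi}{2}\coth\pi y-\frac1{2y}.
\]

\textsc{Lemma 1.} \emph{The function $B$ is increasing and concave on $[0,\infty)$, and $0\le B(y)\le2y$ there. For $y>0$ and complex $|z|\le1$,}
\[
B(y)-B(y/2)\gg\min(y,y^{-1}),\qquad |B(ye^{z})-B(y)|\ll\min(y,y^{-1}).
\]

\textsc{Proof.} The bound $B(y)\le 2y$ is clear from the series. With $t=\pi y$, the inequalities $B'>0$ and $B''\le0$ read $\sinh t>t$ and $\sinh^{3}t\ge t^{3}\cosh t$. The latter is classical and follows by comparing Taylor coefficients.

Hence $B(y)-B(y/2)$ is positive and continuous. It is asymptotic to $\pi^{2}y/12$ as $y\to0$ and to $1/(2y)$ as $y\to\infty$, which gives the lower bound. In the sector $|\arg w|\le1$ we have $B(w)\ll|w|$, and also $B(w)=\pi/2+O(|w|^{-1})$ for $|w|\ge1/e$. This gives the upper bound. $\Box$

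\vspace{0.3cm}

\textsc{Lemma 2.} \emph{For any integer $D\ne0$ and any $R>0$,}
\[
\sum_{d\ge1}\frac{c_{d}(D)}{d}\biggl(B\Bigl(\frac Rd\Bigr)-B\Bigl(\frac{|D|}{Rd}\Bigr)\biggr)=0.
\]

\textsc{Proof.} The sum $\sum_{d\mid n}c_{d}(D)$ equals $n$ if $n\mid D$, and vanishes otherwise. By absolute convergence,
\[
\sum_{d\ge1}\frac{c_{d}(D)}{d}B\Bigl(\frac Rd\Bigr)=\sum_{d,m\ge1}\frac{R\,c_{d}(D)}{(md)^{2}+R^{2}}=\sum_{n\mid D}\frac{nR}{n^{2}+R^{2}}.
\]
The substitution $n\mapsto|D|/n$ shows that the last sum is unchanged when $R$ is replaced by $|D|/R$. $\Box$

\vspace{0.3cm}

We write $K\succeq0$ if the matrix $K$ is positive semidefinite. By Schur's theorem, entrywise products of such matrices are positive semidefinite. Consequently, inequalities $0\preceq K\preceq K'$ may be multiplied entrywise. The next lemma is P\'olya's criterion.

\vspace{0.3cm}

\textsc{Lemma 3.} \emph{Let $g\in C^{2}[0,H]$ be convex and non-increasing, with $g(H)=0$. Then $\bigl(g(|r-r'|)\bigr)_{r,r'}\succeq0$ on any finite subset of $[0,H]$.}

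\vspace{0.3cm}

\textsc{Proof.} We have $g(t)=-g'(H)(H-t)+\int_{0}^{H}(s-t)_{+}\,g''(s)\,ds$. The quantity $(s-|r-r'|)_{+}$ is the inner product of the indicator functions of $[r,r+s]$ and $[r',r'+s]$. $\Box$

\vspace{0.3cm}

From now on, $r=u/v$ and $r'=u'/v'$ are positive fractions in lowest terms, and $D=uv'-u'v$. The image of $r$ modulo $p$ is the point $(u:v)$ of the projective line $\mathbb P^{1}(\mathbb F_{p})$. Two fractions have the same image exactly when $p\mid D$. We call a finite set of fractions \emph{$Z$-admissible} if, for every $p\le Z$, its image misses at least one point of $\mathbb P^{1}(\mathbb F_{p})$.

For finitely supported functions $\gamma,\gamma'$ on fractions, put $\|\gamma\|_{2}^{2}=\sum_{r}|\gamma(r)|^{2}$ and
\[
A_{d}(\gamma,\gamma')=\sum_{r,r'}\gamma(r)\overline{\gamma'(r')}\,c_{d}(D),\qquad A_{d}(\gamma)=A_{d}(\gamma,\gamma),
\]
\[
A_{q}^{*}(\gamma)=\prsum_{a\bmod q}\Bigl|\sum_{(v,q)=1}\gamma(r)e_{q}(auv^{*})\Bigr|^{2}.
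\]

\textsc{Lemma 4.} (i) \emph{If $d\le Z$, then $\bigl(c_{d}(D)\bigr)_{r,r'}\succeq0$ on any $Z$-admissible set.}

(ii) \emph{For any $\gamma$ and $q$ we have $A_{q}^{*}(\gamma)\le\sum_{h}\sigma(h)^{-1}A_{q/h}(\gamma)$, where $h$ runs over the squarefree divisors of $q$ with $(h,q/h)=1$, and $\sigma$ is the sum of divisors.}

\vspace{0.3cm}

\textsc{Proof.} If $(vv',d)=1$, then
\begin{equation}\label{gram}
c_{d}(D)=\sum_{\substack{a\bmod d\\(a,d)=1}}e_{d}(auv^{*})\,\overline{e_{d}(au'v'^{*})},
\end{equation}
with inverses taken modulo $d$.

(i) By Schur's theorem we may take $d=p^{j}$, and we use only that the set misses a point modulo $p$. If that point is $(1:0)$, then (\ref{gram}) applies. If it is $(t:1)$, replace $(u,v)$ by $(-v,u-tv)$. This preserves $D$ and makes the second coordinate prime to $p$, so (\ref{gram}) applies again.

(ii) Let $K_{p^{j}}$ be the matrix with entry $c_{p^{j}}(D)$ if $p\nmid vv'$, and $0$ otherwise. By (\ref{gram}), $K_{p^{j}}\succeq0$, and the matrix of $A_{q}^{*}$ is the entrywise product of the $K_{p^{j}}$ over $p^{j}\,\|\,q$. It is therefore enough to show that
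\[
K_{p^{j}}\preceq\bigl(c_{p^{j}}(D)\bigr)\quad(j\ge2),\qquad K_{p}\preceq\Bigl(c_{p}(D)+\frac1{p+1}\Bigr).
\]
For $j\ge2$, $c_{p^{j}}(D)$ vanishes unless $p\mid D$. The difference of the two sides is then the restriction of $\bigl(c_{p^{j}}(D)\bigr)$ to the fractions with $p\mid v$, which is positive semidefinite by the proof of (i).

For $j=1$, let $z_{t}$ be the sum of $\gamma(r)$ over the fractions with image $t$, and write $\infty=(1:0)$. The value of the form $K_{p}$ at $\gamma$ is
\[
p\sum_{t\ne\infty}|z_{t}|^{2}-\Bigl|\sum_{t\ne\infty}z_{t}\Bigr|^{2}=p\min_{w\in\mathbb C}\sum_{t\ne\infty}|z_{t}-w|^{2}.
\]
This is at most
\[
p\min_{w\in\mathbb C}\sum_{t}|z_{t}-w|^{2}=p\sum_{t}|z_{t}|^{2}-\frac{p}{p+1}\Bigl|\sum_{t}z_{t}\Bigr|^{2},
\]
which is the value of the form $\bigl(c_{p}(D)+1/(p+1)\bigr)$. $\Box$

\vspace{0.3cm}

\textsc{Lemma 5.} \emph{For $z\ge1$ and $y\ge2$, the number of $n\le z$ with no prime factor exceeding $y$ is $O\bigl(z\exp(-\log z/(2\log y))\bigr)$.}

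\vspace{0.3cm}

For $z\ge y$ this is \cite[Ch.~III.5, Theorem 1]{Ten}; for $z<y$ it is trivial.

\vspace{0.5cm}

\textbf{\S 3. Proofs of theorems 1--4}

\vspace{0.3cm}

All the theorems rest on the following form of Young's inequality.

\vspace{0.3cm}

\textsc{Lemma 6.} \emph{Let $Q\ge2$, $X\ge1$, and let $\gamma$ be supported on fractions with $uv\le X$. Then}
\[
\sum_{q\le Q}A_{q}^{*}(\gamma)\,\ll\,(Q^{2}+X)(\log QX)^{4}\,\|\gamma\|_{2}^{2}.
\]

\textsc{Proof.} Put
\[
R=(2Q^{2}+2X)^{1/2},\qquad Y=X/R\le R/2,\qquad Z=R^{6}.
\]
Let $\eta\in(0,1/4]$ be an absolute constant, to be chosen below.

\emph{Step 1.} Suppose that $\gamma$ is supported on a $Z$-admissible set $\Omega$ of fractions with $uv\le X$ and $V\le v\le Ve^{\eta}$. Write $v=Ve^{s}$ and $v'=Ve^{s'}$. All $r\in\Omega$ lie in $[0,H]$, where $H=X/V^{2}$. Hence $|D|=vv'|r-r'|\le2X$.

Define
\[
G_{d}(z)=B\Bigl(\frac{Re^{z}}{d}\Bigr)-B\Bigl(\frac Yd\Bigr),\qquad
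g_{d}(t)=B\Bigl(\frac Yd\Bigr)-B\Bigl(\frac{V^{2}t}{Rd}\Bigr),
\]
and consider the form
\[
W(\gamma)=\sum_{r,r'\in\Omega}\gamma(r)\overline{\gamma(r')}\sum_{d\le Z}\frac{c_{d}(D)}{d}\bigl(G_{d}(s+s')+g_{d}(|r-r'|)\bigr).
\]

We first bound $W$ from above. The bracket is $O(R/d)$ by Lemma 1. So for $r=r'$ the sum over $d$ is $O(R\log R)$. For $r\ne r'$ we have $D\ne0$ and
\[
\frac{|D|}{Re^{s+s'}}=\frac{V^{2}|r-r'|}{R}.
\]
By Lemma 2, with $Re^{s+s'}$ in place of $R$, the sum over all $d\ge1$ vanishes. The sum over $d\le Z$ is therefore $O(XR/Z)$. Since $|\Omega|\le X^{2}$ and $X^{3}\le Z$, we get
\begin{equation}\label{upper}
W(\gamma)\ll R\log R\;\|\gamma\|_{2}^{2}.
\end{equation}

We next bound $W$ from below. The function $g_{d}$ is convex and decreasing, and $g_{d}(H)=0$. By Lemma 3, Lemma 4(i) and Schur's theorem, the terms with $g_{d}$ contribute a non-negative amount to $W(\gamma)$.

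Put $\kappa_{d}=G_{d}(0)$. As $Y\le R/2$, Lemma 1 gives $\kappa_{d}\gg\min(R/d,d/R)$. The same lemma and Cauchy's estimates give
\[
G_{d}(z)=\kappa_{d}+\sum_{j\ge1}b_{d,j}z^{j},\qquad|b_{d,j}|\le C\kappa_{d},
\]
with an absolute constant $C$. Let
\[
F(\gamma)=\sum_{d\le Z}\frac{\kappa_{d}}{d}A_{d}(\gamma),
\]
and let $N$ be the maximum of $F$ over unit vectors supported on $\Omega$. The terms with $G_{d}$ contribute
\[
F(\gamma)+\sum_{j\ge1}\sum_{i=0}^{j}\binom ji\sum_{d\le Z}\frac{b_{d,j}}{d}A_{d}(\gamma s^{i},\gamma s^{j-i}).
\]
Each $A_{d}$ is positive semidefinite on $\Omega$, and $0\le s\le\eta$. By Cauchy's inequality, the absolute value of the sum over $d$ is at most
\[
C\,F(\gamma s^{i})^{1/2}F(\gamma s^{j-i})^{1/2}\le CN\eta^{j}\|\gamma\|_{2}^{2}.
\]
Fix $\eta$ so that $C\sum_{j\ge1}(2\eta)^{j}\le1/2$. For a unit vector attaining the maximum we obtain $W(\gamma)\ge N/2$. Thus $N\ll R\log R$ by (\ref{upper}).

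Since $\kappa_{d}/d\gg1/R$ for $d\le R$, every $\gamma$ supported on $\Omega$ satisfies
\[
\sum_{d\le R}A_{d}(\gamma)\ll R^{2}\log R\;\|\gamma\|_{2}^{2}.
\]
By Lemma 4(ii) and the non-negativity of the $A_{d}(\gamma)$,
\begin{equation}\label{step1}
\sum_{q\le Q}A_{q}^{*}(\gamma)\le\sum_{h\le R}\frac1h\sum_{d\le R}A_{d}(\gamma)\ll R^{2}(\log R)^{2}\|\gamma\|_{2}^{2}.
\end{equation}

\emph{Step 2.} We now drop admissibility, keeping the condition $V\le v\le Ve^{\eta}$. For each $p\le Z$ choose a point of $\mathbb P^{1}(\mathbb F_{p})$ uniformly and independently. Let $\Omega$ consist of the fractions in the support of $\gamma$ whose images avoid all the chosen points. This set is $Z$-admissible, and each fraction of the support belongs to it with the same probability
\[
\varpi=\prod_{p\le Z}\Bigl(1-\frac1{p+1}\Bigr)\gg\frac1{\log R}.
\]
Hence $\gamma=\varpi^{-1}\mathbb E(\gamma1_{\Omega})$ and $\mathbb E\|\gamma1_{\Omega}\|_{2}^{2}=\varpi\|\gamma\|_{2}^{2}$. Each $A_{q}^{*}$ is a convex function, so (\ref{step1}) yields
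\[
\sum_{q\le Q}A_{q}^{*}(\gamma)\le\varpi^{-2}\,\mathbb E\sum_{q\le Q}A_{q}^{*}(\gamma1_{\Omega})\ll R^{2}(\log R)^{3}\|\gamma\|_{2}^{2}.
\]

\emph{Step 3.} In general, split the denominators into $O(\log R)$ ranges of the form $V\le v<Ve^{\eta}$. Cauchy's inequality costs one more factor $\log R$, and the lemma follows. $\Box$

\vspace{0.3cm}

We shall use twice the following remark. If $k-1\le\lambda\le k$, then
\begin{equation}\label{window}
x^{k}\bigl(Q^{2}+x^{2k-1}\bigr)=Qx^{2k}\bigl(x^{\lambda-k}+x^{k-1-\lambda}\bigr)\le2Qx^{2k-\|\lambda\|}.
\end{equation}

\textsc{Proof of Theorem 1.} To a tuple $(n_{1},\dots,n_{k})$ with $n_{i}\le x$ attach the fraction
\[
r=\frac uv=\frac1{n_{1}}+\dots+\frac1{n_{k}},\qquad uv\le kx^{2k-1}.
\]
Attach also the product $g$ of the primes which divide $n_{1}\cdots n_{k}$ but not $v$. A prime dividing $n_{1}\cdots n_{k}$ exactly once divides $v$, so $g^{2}\mid n_{1}\cdots n_{k}$.

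Let $\gamma_{g}(r)$ be the sum of $f(n_{1})\cdots f(n_{k})$ over the tuples with given $g$ and $r$. The product $n_{1}\cdots n_{k}$ is prime to $q$ exactly when both $g$ and $v$ are. Therefore
\[
S_{q}(a,x;f)^{k}=\prsum_{g\le x^{k}}\;\sum_{(v,q)=1}\gamma_{g}(r)e_{q}(auv^{*}).
\]
Apply Cauchy's inequality to the sum over $g$, with weights $1/g$, and then Lemma 6. The left side of (\ref{moment}) is
\begin{equation}\label{afterLS}
\ll_{k}L^{5}\bigl(Q^{2}+x^{2k-1}\bigr)\sum_{g\le x^{k}}g\,\|\gamma_{g}\|_{2}^{2}.
\end{equation}

Now $\|\gamma_{g}\|_{2}^{2}$ is at most the number of solutions of
\[
\frac1{n_{1}}+\dots+\frac1{n_{k}}=\frac1{n_{k+1}}+\dots+\frac1{n_{2k}},\qquad n_{i}\le x,
\]
for which $m=n_{1}\cdots n_{2k}$ is divisible by $g^{4}$. As Karatsuba observed \cite{Kar}, $m$ is squarefull, because a prime cannot divide just one of the denominators. Each $m$ arises from at most $\tau_{2k}(m)\ll x^{\vep}$ solutions.

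Write $m=m_{1}m_{2}$, where $m_{1}$ is composed of the primes dividing $g$ and $(m_{2},g)=1$. Then $g^{4}\mid m_{1}$, and the squarefull number $m_{2}$ has $O(x^{k}m_{1}^{-1/2})$ possible values. Hence
\[
\|\gamma_{g}\|_{2}^{2}\ll x^{k+\vep}g^{-2}\prod_{p\mid g}(1-p^{-1/2})^{-1}\ll x^{k+\vep}g^{-2+\vep}.
\]
Inserting this in (\ref{afterLS}) and redefining $\vep$, we obtain (\ref{moment}).

H\"older's inequality and (\ref{window}) give (\ref{first}). If $\lambda=1/\theta$ is not an integer, take $k=\lceil\lambda\rceil$ and $\vep$ small. The last assertion then follows from (\ref{first}) by Markov's inequality. $\Box$

\vspace{0.3cm}

For sums over primes, the dependence on $k$ is easy to follow.

\vspace{0.3cm}

\textsc{Lemma 7.} \emph{Let $k\ge1$ and $x^{k-1}\le Q$, and suppose that $f(p)=0$ for $p\le k$. With an absolute implied constant,}
\[
\sum_{q\le Q}\;\prsum_{a\bmod q}|T_{q}(a,x;f)|^{2k}\,\ll\,k^{k+1}\pi(x)^{k}\bigl(Q^{2}+x^{2k-1}\bigr)L^{4}.
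\]

\textsc{Proof.} Let $k<p_{1},\dots,p_{k}\le x$. Then $r=\sum_{i}1/p_{i}=\sum_{p}m_{p}/p$, with multiplicities $0\le m_{p}\le k<p$. So the denominator of $r$ is the product of the distinct $p_{i}$, and $r$ determines every $m_{p}$. It follows that
\[
T_{q}(a,x;f)^{k}=\sum_{(v,q)=1}\gamma(r)e_{q}(auv^{*}),
\]
where $|\gamma(r)|\le k!$ and $\sum_{r}|\gamma(r)|\le\pi(x)^{k}$. Thus $\|\gamma\|_{2}^{2}\le k^{k}\pi(x)^{k}$. Apply Lemma 6 with $X=kx^{2k-1}$, noting that $\log QX\ll L$. $\Box$

\vspace{0.3cm}

\textsc{Proof of Theorem 2.} Take $k=\lceil\lambda\rceil$, so that $k\le2\lambda\ll L$. The primes $p\le k$ contribute at most $\min(k,x)\le\sqrt{kx}$ to each sum. For the other primes use Lemma 7, (\ref{window}) and H\"older's inequality. Together these give
\[
\sum_{q\le Q}\max_{a}|T_{q}(a,x;f)|\ll Q\sqrt k\,L^{2/k}x^{1-\|\lambda\|/(2k)}.
\]
Since $\sqrt k\,L^{2/k}\ll L^{5/2}$ and $2k\le4\log Q/\log x$, the theorem follows. $\Box$

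\vspace{0.3cm}

\textsc{Proof of Theorems 3 and 4.} Let $y$ run over the numbers $x2^{-j}\ge2$, $j=0,1,\dots$, and put $\lambda_{y}=L/\log y$. Call $y$ \emph{good} if $\|\lambda_{y}\|(\log y)^{2}\ge20L\log L$, and \emph{bad} otherwise. For good $y$ and any $|f_{1}|\le1$, Theorem 2 gives
\begin{equation}\label{good}
\sum_{q\le Q}\max_{a}|T_{q}(a,y;f_{1})|\ll QyL^{-5/2}.
\end{equation}

Let $i\ge1$ be the integer nearest to $\lambda_{y}$, so that $i/2\le\lambda_{y}\le3i/2$. If $y$ is bad, then
\[
\Bigl|\log y-\frac Li\Bigr|=\frac{\|\lambda_{y}\|\log y}{i}<\frac{20\lambda_{y}\log L}{i}\le30\log L.
\]
Thus each $i$ corresponds to $O(\log L)$ bad values of $y$.

For Theorem 3, write each $n>1$ as $mp$, where $p$ is the largest prime factor of $n$. Group the terms according to the interval $(y/2,y]$ containing $p$; then $m\le2x/y$. For fixed $y$ and fixed $m$ prime to $q$, the sum over $p$ equals $T_{q}(am^{*},y;f_{1})$, where $|f_{1}|\le1$ and $f_{1}$ is independent of $q$. By (\ref{good}), the good $y$ contribute $O(QxL^{-3/2})$ in total.

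By Lemma 5, the number of $n\le x$ belonging to a given $y$ is
\[
\ll\sum_{y/2<p\le y}\frac xp\exp\Bigl(-\frac{\log(x/y)}{2\log y}\Bigr)\ll\frac{x}{\log y}\,e^{-\lambda_{y}/(2\lambda)}\ll\frac{xi}{L}\,e^{-i/(4\lambda)}.
\]
So the bad $y$ contribute
\[
\ll Qx\,\frac{\log L}{L}\sum_{i\ge1}ie^{-i/(4\lambda)}\ll Qx\,\frac{\lambda^{2}\log L}{L}=Qx\,\frac{L\log L}{(\log x)^{2}}.
\]
This also absorbs the good $y$ and the term $n=1$, and Theorem 3 is proved.

For Theorem 4, split the primes into the same intervals. On $(y/2,y]$ the coefficients are at most $2L/y$, so by (\ref{good}) the good $y$ contribute $O(QL^{-1/2})$. Each bad $y$ contributes $O(Q)$ by Chebyshev's estimate. There are $O(\sqrt{L\log L})$ values of $y$ with $\log y\le\sqrt{L\log L}$. The remaining values have $i\ll\sqrt{L/\log L}$, so $O(\sqrt{L\log L})$ of them are bad. This proves Theorem 4. $\Box$

\vspace{0.3cm}

We end the section with two remarks. First, for $x^{2k-1}\le Q^{2}$ the bound (\ref{moment}) is best possible up to $Q^{\vep}$, as one sees by taking random signs for $f$. The earlier mean value estimates on average over $q$, such as that in \cite{Irv}, include the term $a=0$. They therefore cannot exclude one large value of the sum for each modulus.

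Second, when $Q=x^{k}$, the moments of orders $2k$ and $2k+2$ both give exactly the trivial bound for $\max_{a}|S_{q}|$. A similar restriction, at the lengths $q^{1/(2k)}$, appears in the bilinear estimate of Bourgain and Garaev \cite[Corollary 1]{BG}. We expect that it can be removed here, but we have no proof.

\vspace{0.5cm}

\textbf{\S 4. Congruences with inverses of small primes}

\vspace{0.3cm}

\textsc{Proof of Theorem 5.} For a prime $q\in(Q,2Q]$ put
\[
T(a)=\sum_{p\le x}e_{q}(ap^{*}),\qquad E_{q}=\pi(x)^{-2k}\sum_{a=1}^{q-1}|T(a)|^{2k}.
\]
The primes $p\le k$ change $T(a)$ by $O_{k}(1)$. By Lemma 7, with $2Q$ in place of $Q$, and by (\ref{window}),
\[
\sum_{q}E_{q}\ll_{k}\pi(x)^{-k}\bigl(Q^{2}+x^{2k-1}\bigr)L^{4}\ll_{k}Qx^{-\|\lambda\|}L^{k+4}=Q\rho^{2}.
\]
So $E_{q}\le\rho$ for all but $O_{k}(\rho Q)$ of these primes. Fix such a $q$, and let $N_{m}(b)$ be the number of solutions of $p_{1}^{*}+\dots+p_{m}^{*}\equiv b\pmod q$ in primes $p_{i}\le x$.

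(i) By orthogonality,
\[
\Bigl|N_{2k}(b)-\frac{\pi(x)^{2k}}{q}\Bigr|\le\frac{E_{q}\pi(x)^{2k}}{q}.
\]
By H\"older's inequality, the number of solutions in which two given variables coincide is at most
\[
\frac1q\sum_{a\bmod q}|T(2a)|\,|T(a)|^{2k-2}\le\frac{\pi(x)^{2k-1}}{q}\bigl(1+q^{1/(2k)}E_{q}^{1-1/(2k)}\bigr).
\]
As $q\le2x^{k}$ and $E_{q}\le1$, this is $O\bigl(\sqrt x\,\pi(x)^{2k-1}/q\bigr)$. It remains to note that $\sqrt x/\pi(x)\ll\rho$.

(ii) Parseval's identity gives
\[
\sum_{b\bmod q}\Bigl(N_{k}(b)-\frac{\pi(x)^{k}}{q}\Bigr)^{2}=\frac{E_{q}\pi(x)^{2k}}{q}.
\]
Hence $N_{k}(b)=0$ for at most $qE_{q}$ residues $b$.

(iii) We have $|T(a)|\le\rho^{1/(2k)}\pi(x)$ for all $a\not\equiv0\pmod q$. Apply the Erd\H{o}s--Tur\'an inequality with the frequencies $1,\dots,q-1$. $\Box$

\vspace{0.3cm}

Two choices of $x$ are of particular interest. Given $0<\vep<1$, take $k=[1/\vep]+1$ and $x=Q^{\theta}$ with $1/k<\theta<\vep$. Then $\rho\ll Q^{-\delta}$ for some $\delta>0$. So for all but $O(Q^{1-\delta})$ primes $q\in(Q,2Q]$, every residue is a sum of $2[1/\vep]+2$ inverses of distinct primes up to $q^{\vep}$. A counting argument shows that at least $1/\vep$ summands are needed when $q$ is large.

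Next take $x=Q^{1/k}L^{5}$, which gives $\rho=L^{2-2k}$ for large $Q$. Then, for almost all primes $q$, almost every residue is a sum of $k$ inverses of primes up to $q^{1/k}(\log q)^{5}$. This is sharp apart from the logarithmic factor, since the primes up to $q^{1/k}$ produce only $o(q)$ such sums.

\renewcommand{\refname}{\normalsize Bibliography}
\end{document}
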